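\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{a4wide}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathcal{E}_q}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lo}{\mathcal{L}_q}
\newcommand{\defeq}{\coloneqq}
\newcommand{\norm}[1]{\|#1\|}

\title[Explicit minimality and global stability for the charge-qubit energy]{Explicit minimality and global stability of the ball for the charge-qubit energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
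In the charge-qubit model of Mazzoleni, Muratov and Ruffini, the ground state energy of a Hartree functional with charge $q$ is minimized over subsets of $\R^3$ having the volume of the unit ball. The ball is known to be the only minimizer when $q$ lies below an unspecified constant, and to be stable among nearly spherical sets. We prove that it is the only minimizer for all $0\leq q\leq 3/2$, and that in this range the energy deficit of every competitor is comparable to its Faber--Krahn deficit. This yields sharp stability of the shape and of the state without any closeness assumption. The ball is not a minimizer for $q\geq25$. The main tool is a reverse form of the Riesz rearrangement inequality.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a charge $q\geq0$ and a quasi-open set $\Om\subset\R^3$ of finite measure. The Hartree energy of a function $u\in H^1_0(\Om)$ is
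\[
\E(u,\Om)\defeq\int_\Om|\nabla u|^2\dd x+\frac q2\int_\Om\int_\Om\frac{u^2(x)u^2(y)}{|x-y|}\dd x\dd y,
\]
and $\E(\Om)$ denotes its infimum over the \emph{states} on $\Om$, that is, over the functions $u\in H^1_0(\Om)$ with $\norm{u}_2=1$. We call $\Om$ \emph{admissible} if it has the volume of the unit ball $B_1$, and consider
\begin{equation}\label{eq:problem}
e_q\defeq\inf\big\{\E(\Om)\colon \Om\text{ admissible}\big\}.
\end{equation}
Other volumes are covered by a dilation (Remark~\ref{rem:scaling}). Our first result gives numerical ranges of the charge in which the ball does, and does not, solve this problem.

\begin{theorem}\label{thm:global}
If $0\leq q\leq 3/2$, then $e_q=\E(B_1)$, and an admissible set attains \eqref{eq:problem} if and only if it agrees with a unit ball outside a set of capacity zero. If $q\geq25$, then $e_q<\E(B_1)$.
\end{theorem}

The energy $\mathcal E_0(\Om)$ is the first Dirichlet eigenvalue $\lambda_1(\Om)$, so at $q=0$ the theorem is the Faber--Krahn inequality $\lambda_1(\Om)\geq\pi^2$. For $q>0$ symmetrization alone gives no information, because it lowers the first term of the energy and raises the second.

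Mazzoleni, Muratov and Ruffini \cite{MMR} proposed \eqref{eq:problem} as a model for the optimal shape of a superconducting island. They showed that for small $q$ minimizers exist and are $C^{2,\alpha}$-close to a ball, and that balls fail to be optimal for large $q$. Nonexistence of minimizers for large $q$ was later proved in \cite{MMRN}. The closest result to ours is due to Topaloglu \cite{T}, who proved that the ball is the unique minimizer for $q\leq q_0$, with some $q_0>0$. He obtained this from a stability estimate for nearly spherical sets, combined with the regularity theorem of \cite{MMR}. An anonymous preprint quoted in \cite{T} reaches the same rigidity statement by the implicit function theorem, and related energies are treated perturbatively in \cite{MR,MMRR}. As is pointed out in \cite{T}, the argument there provides no value of $q_0$, and no deficit estimate for sets that are not nearly spherical. Theorem~\ref{thm:global} removes the first restriction, and Theorem~\ref{thm:stability} below removes the second.

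In Gamow's liquid drop model, where the perimeter replaces the Dirichlet integral, minimality of the ball was likewise first known for an unspecified range of masses (see, for instance, \cite{J}). An explicit range was then found in \cite{CR}, and the exact threshold in \cite{CG}. Those proofs work with the mean curvature equation of a minimizer, and we do not use them. We also do not find the exact threshold for \eqref{eq:problem}: the range $3/2<q<25$ remains open.

Let $u_q$ be the positive optimal state on $B_1$, extended by zero (Lemma~\ref{lem:ball}).

\begin{theorem}\label{thm:stability}
There are universal constants $\kappa,C>0$ such that, for $0\leq q\leq3/2$ and every admissible set $\Om$,
\begin{equation}\label{eq:two-sided}
\kappa\big(\lambda_1(\Om)-\pi^2\big)\leq\E(\Om)-\E(B_1)\leq C\big(\lambda_1(\Om)-\pi^2\big).
\end{equation}
In addition, every state $v$ on $\Om$ satisfies
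\begin{equation}\label{eq:joint}
\E(v,\Om)-\E(B_1)\geq\kappa\inf_{y\in\R^3,\ \sigma=\pm1}\Big(|\Om\triangle B_1(y)|^2+\norm{v-\sigma u_q(\cdot-y)}_2^2\Big).
\end{equation}
\end{theorem}

\begin{remark}
By \eqref{eq:two-sided}, every estimate for the Faber--Krahn deficit, from above or from below, carries over to $\E$. For example, the two-sided $H^{1/2}$ estimate for nearly spherical sets in \cite[Theorem 1.2]{T} holds for all $q\leq3/2$, since it holds for $q=0$. Ellipsoids show in the same way that the exponent of $|\Om\triangle B_1(y)|$ in \eqref{eq:joint} cannot be lowered. At $q=0$, \eqref{eq:joint} is essentially the theorem of Allen, Kriventsov and Neumayer \cite{AKN}, which strengthens that of Brasco, De Philippis and Velichkov \cite{BDV}. We use their theorem in the proof of \eqref{eq:joint}, and nowhere else.
\end{remark}

The proof has three parts. (a) We complete the Coulomb square around $u_q$, as in \cite{T}, but we do so after rearranging the state. The task is then to bound the Coulomb energy gained in the rearrangement by the Dirichlet energy lost (Lemma~\ref{lem:comparison}). (b) We prove a bound of this kind for an arbitrary nested family of sets (Proposition~\ref{prop:reverse}). It comes from a differential inequality, with respect to the volume, for an auxiliary free boundary problem. This is the main new step. It needs neither regularity of the free boundary nor the choice of a center. (c) We apply the bound to a truncation of the state, and pay for the truncation with the radial spectral gap of the ball (Proposition~\ref{prop:main}).

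Section~\ref{sec:ball} collects explicit bounds on $u_q$ and carries out (a). Part (b) occupies Section~\ref{sec:reverse}. Part (c) and the proof of Theorem~\ref{thm:stability} are in Section~\ref{sec:stability}, and the two assertions of Theorem~\ref{thm:global} are proved in Sections~\ref{sec:global} and~\ref{sec:large}.

\subsection*{Notation}
Functions are extended by zero, and a radial function is identified with the corresponding function of $r=|x|$. We write
\[
Kf(x)\defeq\int_{\R^3}\frac{f(y)}{|x-y|}\dd y,\qquad \D(f,g)\defeq\frac12\int_{\R^3} g\,Kf\dd x,\qquad \D(f)\defeq\D(f,f),
\]
and abbreviate $\D(\chi_E,\chi_F)$ to $\D(E,F)$. Thus $\D(f)=2\pi\norm{f}_{\dot H^{-1}}^2\geq0$. For radial $f$ we set $M_f(r)\defeq\int_{B_r}f\dd x$, and Newton's theorem gives
\begin{equation}\label{eq:newton}
(Kf)'(r)=-\frac{M_f(r)}{r^2},\qquad \D(f)=\frac12\int_0^\infty\frac{M_f(r)^2}{r^2}\dd r.
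\end{equation}
The symmetric decreasing rearrangement of $|v|$ is denoted by $v^*$. We use freely the P\'olya--Szeg\H{o} inequality $\norm{\nabla v^*}_2\leq\norm{\nabla v}_2$, the Riesz inequality $\D(f,g)\leq\D(f^*,g^*)$, and the Hardy--Littlewood--Sobolev inequality $\D(f)\leq C\norm{f}_{6/5}^2$; see \cite{LL}. The letter $C$ stands for universal constants. Finally,
\[
\psi(r)\defeq u_0(r)=\frac{\sin\pi r}{\sqrt{2\pi}\,r},\qquad V_0\defeq K(\psi^2).
\]
Since $M_{\psi^2}(r)=r-\sin(2\pi r)/2\pi$ on $[0,1]$, we have, in terms of the sine integral,
\begin{equation}\label{eq:values}
V_0(0)=\int_0^{2\pi}\frac{1-\cos t}{t}\dd t=2.4376\ldots,\qquad
\int V_0\psi^2\dd x=2-\frac{2\operatorname{Si}(2\pi)-\operatorname{Si}(4\pi)}{2\pi}=1.7860\ldots
\end{equation}
All other decimal inequalities below are elementary arithmetic.

\section{The ball state and the rearranged comparison}\label{sec:ball}

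For every $q\geq0$ the ball carries exactly one nonnegative optimal state $u_q$. It is radial, positive in $B_1$, of class $C^2(\overline B_1)$, and it solves
\begin{equation}\label{eq:ball-state}
-\Delta u_q=W_qu_q\ \text{ in }B_1,\qquad W_q\defeq\mu_q-qV_q,\quad V_q\defeq K(u_q^2),\quad \mu_q\defeq\E(B_1)+q\D(u_q^2).
\end{equation}
This is \cite[Lemma 2.1(i)]{T}, whose proof does not depend on the size of $q$. In brief, a nonnegative minimizer $u$ exists by the direct method. It is positive, and is therefore the ground state of $-\Delta+qK(u^2)$. The positivity of $\D(v^2-u^2)$ then rules out any minimizer $v\neq\pm u$, and uniqueness implies radial symmetry.

We need the following quantitative information.

\begin{lemma}\label{lem:ball}
Let $0\leq q\leq3/2$. Then $u_q$ is radially decreasing, and the following hold in $B_1$.
\begin{enumerate}
\item[(i)] $V_q\leq2.44$ and $8.76\leq W_q\leq11.2$.
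\item[(ii)] $\frac89\psi(r)\leq u_q(r)\leq\sqrt{\pi/2}\,\min\big\{1,\frac{9}{2\pi}(1-r)\big\}$.
\item[(iii)] $\norm{W_qu_q}_2\leq1.006\int W_qu_q^2\dd x$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $q$. The ratio $\omega\defeq u/\psi$ belongs to $C^1([0,1])$ and satisfies
\begin{equation}\label{eq:omega}
\big(\sin^2(\pi r)\,\omega'\big)'=\sin^2(\pi r)\,\omega\,(\pi^2-W).
\end{equation}
By \eqref{eq:newton}, $W$ is nondecreasing. The function $\sin^2(\pi r)\omega'$ vanishes at both endpoints, so its derivative is first nonnegative and then nonpositive. Hence $\omega$ is nondecreasing and $W(0)\leq\pi^2\leq W(1)$. Both $u$ and $\psi$ are normalized, so $\omega(0)\leq1\leq\omega(1)$ and $M_{u^2}\leq M_{\psi^2}$. Consequently
\begin{equation}\label{eq:V}
0\leq-V'\leq-V_0',\qquad V(1)=V_0(1)=1.
\end{equation}
By \eqref{eq:values} it follows that $V\leq2.44$ and $W(1)-W(0)\leq\frac32\cdot1.44=2.16$.

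Multiply \eqref{eq:omega} by $\cot\pi r$ and integrate by parts. Estimating separately on $(0,\frac12)$ and $(\frac12,1)$, we find
\[
\omega(1)-\omega(0)=\frac1{2\pi}\int_0^1\sin(2\pi r)\,\omega\,(\pi^2-W)\dd r\leq\frac{W(1)-W(0)}{2\pi^2}\,\omega(1)\leq\frac{\omega(1)}9.
\]
Thus $\omega(1)\leq\frac98\omega(0)$, and $\frac89\leq\omega\leq\frac98$.

Let $\langle\cdot\rangle$ denote the average with respect to the measure $\omega\psi^2\dd x$. Then $\langle\phi\rangle\leq\frac98\int\phi\psi^2\dd x$ for $\phi\geq0$, and $\langle W\rangle=\pi^2$ by \eqref{eq:omega}. With \eqref{eq:V} and \eqref{eq:values} we obtain
\begin{align*}
\pi^2-W(0)&=q\,\langle V(0)-V\rangle\leq\tfrac32\,\langle V_0(0)-V_0\rangle\leq\tfrac{27}{16}\cdot0.652,\\
W(1)-\pi^2&=q\,\langle V-1\rangle\leq\tfrac32\,\langle V_0-1\rangle\leq\tfrac{27}{16}\cdot0.787.
\end{align*}
This proves (i). In particular $W>0$, so $u$ is decreasing and $u\leq u(0)\leq\psi(0)=\sqrt{\pi/2}$. The rest of (ii) follows from $\frac89\leq\omega\leq\frac98$ and $\sin\pi r\leq4r(1-r)$.

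For (iii), the mean of $W$ with respect to $u^2\dd x$ is $\int|\nabla u|^2\dd x\geq\pi^2$, and its variance is at most $2.16^2/4$. It remains to note that $1+2.16^2/(4\pi^4)<1.006^2$.
\end{proof}

Let $\langle\cdot,\cdot\rangle_W$ and $\norm{\cdot}_W$ be the scalar product and the norm of $L^2(B_1,W_q\dd x)$. On the radial functions in this space, consider the compact, positive, self-adjoint operator $Sg\defeq(-\Delta)^{-1}(W_qg)$, with Dirichlet conditions on $\partial B_1$. The positive function $u_q$ is an eigenfunction of $S$ with eigenvalue $1$, which is therefore the largest one. The second radial Dirichlet eigenvalue of $B_1$ is $4\pi^2$. By the min--max principle and Lemma~\ref{lem:ball}(i), the other eigenvalues of $S$ are at most
\begin{equation}\label{eq:gap}
\frac{11.2}{4\pi^2}<\theta\defeq0.285.
\end{equation}

For $v\in H^1_0(\Om)$, with $\Om$ admissible, we define
\[
\delta_q(v)\defeq\int|\nabla v|^2\dd x-\int W_q\,(v^*)^2\dd x,\qquad
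\Lo(v)\defeq\int V_q\,(v^*)^2\dd x-\D(u_q^2)-\D(v^2).
\]
The first quantity measures the excess of kinetic energy, and the second the saving of Coulomb energy.

\begin{lemma}\label{lem:comparison}
Let $0\leq q\leq3/2$ and let $v$ be a state on an admissible set $\Om$. Then
\begin{equation}\label{eq:comparison}
\E(v,\Om)-\E(B_1)=\delta_q(v)-q\Lo(v).
\end{equation}
Moreover,
\begin{equation}\label{eq:radial-control}
\norm{\nabla v}_2^2-\norm{\nabla v^*}_2^2\leq\delta_q(v),\qquad \norm{v^*-u_q}_{H^1}^2\leq C\delta_q(v),\qquad -\Lo(v)\leq C\delta_q(v).
\end{equation}
\end{lemma}

\begin{proof}
Put $h\defeq v^*\in H^1_0(B_1)$. Identity \eqref{eq:comparison} follows from $\int W_qh^2\dd x=\mu_q-q\int V_qh^2\dd x$ and the definition of $\mu_q$. Decompose
\begin{equation}\label{eq:decomposition}
h=\alpha u_q+\eta,\qquad\langle\eta,u_q\rangle_W=0.
\end{equation}
Then $\alpha\geq0$, so $|\alpha-1|\leq\norm{\eta}_2$. By \eqref{eq:ball-state} and \eqref{eq:gap},
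\[
\delta_q(h)=\norm{\nabla\eta}_2^2-\norm{\eta}_W^2\geq(1-\theta)\norm{\nabla\eta}_2^2.
\]
Since $\delta_q(v)=\norm{\nabla v}_2^2-\norm{\nabla h}_2^2+\delta_q(h)$, this gives the first two estimates in \eqref{eq:radial-control}. For the third, completing the square shows that $\Lo(v)=\D(h^2)-\D(v^2)-\D(h^2-u_q^2)$. The Riesz inequality then yields
\[
-\Lo(v)\leq\D(h^2-u_q^2)\leq C\norm{h-u_q}_3^2\norm{h+u_q}_2^2\leq C\delta_q(v).\qedhere
\]
\end{proof}

\section{A reverse Riesz inequality}\label{sec:reverse}

In view of \eqref{eq:comparison} we need an upper bound for $\Lo$, and hence a lower bound for the Coulomb energy of a function that is not radial. This section provides one. It does not involve the charge.

We begin with an inequality which, for the characteristic function of a smooth set $U$, reads $\iint_{\partial U\times\partial U}|x-y|^{-1}\geq12\pi|U|$ and is an equality for balls. The reflection in its proof is the one used in H\'elein's calibration of the planar isoperimetric inequality \cite{He}. Related double integral inequalities on surfaces appear in \cite{Mas}, and we claim no novelty for this lemma.

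\begin{lemma}\label{lem:two-point}
For every $\phi\in W^{1,6/5}(\R^3)$ we have $\D(|\nabla\phi|)\geq6\pi\int\phi^2\dd x$.
\end{lemma}

\begin{proof}
Both sides are continuous on $W^{1,6/5}(\R^3)$, so we may assume that $\phi\in C_c^\infty$. Let
\[
A(z)\defeq\frac1{|z|}\Big(I-2\frac{z\otimes z}{|z|^2}\Big)=2D^2|z|-\frac I{|z|}.
\]
The matrix $|z|A(z)$ is orthogonal. Since $\Delta|z|=2/|z|$, the distribution $\sum_{i,j}\partial_i\partial_jA_{ij}=3\Delta|z|^{-1}$ is $-12\pi$ times the Dirac mass at the origin. Therefore
\[
2\D(|\nabla\phi|)\geq\iint\nabla\phi(x)\cdot A(x-y)\nabla\phi(y)\dd x\dd y=12\pi\int\phi^2\dd x.\qedhere
\]
\end{proof}

For a nonnegative $f\in L^1\cap L^\infty(\R^3)$ and $r\geq0$ we introduce the auxiliary problem
\begin{equation}\label{eq:tau}
\tau_f(r)\defeq\sup\Big\{2\int fz\dd x-\int|\nabla z|^2\dd x\colon z\in H^1(\R^3),\ |\{z\neq0\}|\leq|B_r|\Big\}.
\end{equation}
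By the Sobolev inequality, a sequence with nonnegative values in \eqref{eq:tau} and with supports of bounded measure is bounded in $H^1$. Along a subsequence converging weakly and almost everywhere, the functional is upper semicontinuous and $|\{z\neq0\}|$ is lower semicontinuous. Hence the supremum is attained, and $\tau_f$ is upper semicontinuous. Clearly $\tau_f$ is nondecreasing, $\tau_f(0)=0$, and a maximizer can be taken nonnegative.

The next lemma bounds the growth of $\tau_f$ by a Coulomb energy. The inward perturbation in its proof is a standard device for free boundary problems; see \cite{AC}, and \cite{Bu} for its use in perimeter estimates.

\begin{lemma}\label{lem:growth}
Let $r>0$, let $z\geq0$ be a maximizer for $\tau_f(r)$, and put $U\defeq\{z>0\}$. Suppose that $c\geq0$ satisfies
\begin{equation}\label{eq:slope}
\tau_f(r)-\tau_f(s)\geq c^2\big(|B_r|-|B_s|\big)\quad\text{for all $s<r$ close to $r$.}
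\end{equation}
Then
\[
\tau_f(r)+3c^2|B_r|\leq\frac1{2\pi}\D(f\chi_U).
\]
\end{lemma}

\begin{proof}
The distribution $\nu\defeq f\chi_U+\Delta z$ belongs to $\dot H^{-1}(\R^3)$, and
\begin{equation}\label{eq:nu}
\norm{\nu}_{\dot H^{-1}}^2=\frac1{2\pi}\D(f\chi_U)-2\int fz\dd x+\int|\nabla z|^2\dd x=\frac1{2\pi}\D(f\chi_U)-\tau_f(r).
\end{equation}
This settles the case $c=0$. Let $c>0$. Then $|U|=|B_r|$, since otherwise $\tau_f$ would be constant on an interval to the left of $r$.

Fix $0\leq\zeta\in C_c^\infty(\R^3)$, and for $\e>0$ set $z_\e\defeq(z-\e\zeta)_+$ and $U_\e\defeq\{0<z\leq\e\zeta\}$. Then $\{z_\e>0\}=U\setminus U_\e$ and $|U_\e|\to0$ as $\e\to0$. For small $\e$, \eqref{eq:slope} and the bound $z_\e\geq z-\e\zeta\chi_U$ give
\begin{align*}
\tau_f(r)-c^2|U_\e|&\geq2\int fz_\e\dd x-\int_{U\setminus U_\e}|\nabla z-\e\nabla\zeta|^2\dd x\\
&\geq\tau_f(r)+\int_{U_\e}|\nabla z|^2\dd x-2\e\Big(\int_Uf\zeta\dd x-\int\nabla z\cdot\nabla\zeta\dd x\Big)+o(\e).
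\end{align*}
The expression in parentheses is $\langle\nu,\zeta\rangle$. Since $2c|\nabla z|\leq|\nabla z|^2+c^2$, we obtain
\[
\limsup_{\e\to0}\frac c\e\int_{U_\e}|\nabla z|\dd x\leq\langle\nu,\zeta\rangle.
\]
The function $z-z_\e=\min\{z,\e\zeta\}$ has compact support, so its gradient has integral zero. This means that $\int_{U_\e}\nabla z\dd x=-\e\int_{U\setminus U_\e}\nabla\zeta\dd x$, and we conclude that
\[
c\,\Big|\int_U\nabla\zeta\dd x\Big|\leq\langle\nu,\zeta\rangle.
\]
Let $\varrho$ be a standard mollifier and take $\zeta=\varrho(x-\cdot)$. We get $c|\nabla(\chi_U*\varrho)|\leq\nu*\varrho$ pointwise, where $\chi_U*\varrho\in W^{1,6/5}$ and $\nu*\varrho\in L^{6/5}$. As the Coulomb kernel is positive, Lemma~\ref{lem:two-point} gives
\[
\norm{\nu}_{\dot H^{-1}}^2\geq\frac1{2\pi}\D(\nu*\varrho)\geq\frac{c^2}{2\pi}\D\big(|\nabla(\chi_U*\varrho)|\big)\geq3c^2\int(\chi_U*\varrho)^2\dd x.
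\]
When $\varrho$ concentrates at the origin, the right-hand side tends to $3c^2|B_r|$. The claim now follows from \eqref{eq:nu}.
\end{proof}

We now integrate this inequality. Let $R\colon\R^3\to[0,1]$ be a measurable function whose sublevel sets $E_r\defeq\{R<r\}$ satisfy $|E_r|=|B_r|$ for $0<r\leq1$. By the Riesz inequality,
\[
\Gamma(s,t)\defeq\D(B_s,B_t)-\D(E_s,E_t)\geq0.
\]
By a \emph{profile} we mean a nonincreasing, absolutely continuous function $f$ on $[0,1]$ with $f(1)=0$. It defines both a radial function, again denoted by $f$, and the function $f\circ R=\int_0^1\chi_{E_t}|f'(t)|\dd t$. Their Coulomb energies differ by
\begin{equation}\label{eq:layers}
\D(f)-\D(f\circ R)=\int_0^1\!\!\int_0^1\Gamma(s,t)|f'(s)||f'(t)|\dd s\dd t.
\end{equation}
The quantity that we are able to control is the weighted version
\[
J(f)\defeq\frac1{2\pi}\int_0^1\!\!\int_0^1\big(1-\max\{s,t\}\big)\Gamma(s,t)|f'(s)||f'(t)|\dd s\dd t.
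\]

\begin{proposition}\label{prop:reverse}
For every profile $f$,
\[
\tau_{f\circ R}(1)+J(f)\leq\int_0^1\frac{M_f(r)^2}{4\pi r^2}\dd r.
\]
\end{proposition}

\begin{proof}
Write $\tau\defeq\tau_{f\circ R}$, and define the continuous function
\[
H(r)\defeq\frac1{2\pi}\Big(\D(f\chi_{B_r})-\int_0^r\!\!\int_0^r\Gamma(s,t)|f'(s)||f'(t)|\dd s\dd t\Big),\qquad0\leq r\leq1.
\]
Let $|U|\leq|B_r|$. For all $s,t$ the Riesz inequality gives $\D(E_s\cap U,E_t\cap U)\leq\D(B_s\cap B_r,B_t\cap B_r)$. For $s,t<r$ we have the better bound $\D(E_s\cap U,E_t\cap U)\leq\D(B_s,B_t)-\Gamma(s,t)$. Integrating against $|f'(s)||f'(t)|$, we find
\begin{equation}\label{eq:H}
\frac1{2\pi}\D\big((f\circ R)\chi_U\big)\leq H(r).
\end{equation}

We claim that $\tau(1)\leq\int_0^1H\dd r$. Fix $\e>0$. The upper semicontinuous function
\[
\Phi(r)\defeq r\tau(r)-\int_0^r(H+\e)\dd s
\]
attains its maximum over $[0,1]$ at some point $r$. Suppose that $r>0$. Lemma~\ref{lem:growth} with $c=0$ and \eqref{eq:H} show that $\tau(r)\leq H(r)$, so we can define $c>0$ by
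\[
3c^2|B_r|=H(r)+\frac\e2-\tau(r).
\]
For $s<r$ close to $r$, the inequality $\Phi(s)\leq\Phi(r)$ and the continuity of $H$ give
\[
s\big(\tau(r)-\tau(s)\big)\geq\int_s^r(H+\e)\dd t-(r-s)\tau(r)\geq3c^2|B_r|(r-s).
\]
Hence $\tau(r)-\tau(s)\geq4\pi r^2c^2(r-s)\geq c^2(|B_r|-|B_s|)$, which is \eqref{eq:slope}. Lemma~\ref{lem:growth} and \eqref{eq:H} now give $H(r)+\e/2\leq H(r)$, a contradiction. Therefore $r=0$ and $\Phi(1)\leq\Phi(0)=0$. Letting $\e\to0$ proves the claim.

Finally, by \eqref{eq:newton} and Fubini's theorem,
\[
\int_0^1H\dd r+J(f)=\frac1{4\pi}\int_0^1\Big(\int_0^r\frac{M_f(s)^2}{s^2}\dd s+\frac{M_f(r)^2}r\Big)\dd r=\int_0^1\frac{M_f(s)^2}{4\pi s^2}\dd s.\qedhere
\]
\end{proof}

To apply this to a nonnegative state $v$ on an admissible set $\Om$, we choose $R$ as above in such a way that
\begin{equation}\label{eq:R}
v=v^*\circ R\quad\text{almost everywhere.}
\end{equation}
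Such a function exists (cf.\ \cite{Ry}). One sets $R=1$ outside $\Om$, and for $x\in\Om$ one defines $R(x)$ by
\[
|B_{R(x)}|=|\{y\in\Om\colon v(y)>v(x)\}|+|\{y\in\Om\colon v(y)=v(x),\ y_1<x_1\}|.
\]
Testing \eqref{eq:tau} with a function of $v$, in the spirit of the method of prescribed level sets \cite{PS}, turns Proposition~\ref{prop:reverse} into a lower bound for the Dirichlet integral.

\begin{lemma}\label{lem:kinetic}
Let $v$ and $R$ be as in \eqref{eq:R}, let $f$ be a profile, and let $p\in L^2(B_1)$ be radial with $p\geq f$. Then
\[
\int|\nabla v|^2\dd x\geq2\int_{B_1}p\,v^*\dd x-\int_0^1\frac{M_p(r)^2}{4\pi r^2}\dd r+J(f).
\]
\end{lemma}

\begin{proof}
Put $h\defeq v^*$ and $\beta\defeq M_f/M_p\in[0,1]$, with $\beta=0$ where $M_p=0$. For $t>0$ let $b(t)$ be the value of $\beta$ at the radius of the ball $\{h>t\}$. Then $b(h(r))=\beta(r)$ whenever $h'(r)<0$. The nondecreasing Lipschitz functions
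\[
G_1(t)\defeq\int_0^tb\dd s,\qquad G_2(t)\defeq\int_0^t\sqrt{1-b^2}\dd s
\]
satisfy $|\nabla v|^2=|\nabla G_1(v)|^2+|\nabla G_2(v)|^2$ almost everywhere.

The function $G_1(v)$ is a competitor for $\tau_{f\circ R}(1)$, and
\[
\int(f\circ R)\,G_1(v)\dd x=\int_{B_1}f\,G_1(h)\dd x=\int_0^1M_f\,\beta|h'|\dd r.
\]
By Proposition~\ref{prop:reverse} and the identity $M_f=\beta M_p$, it follows that
\[
\int|\nabla G_1(v)|^2\dd x\geq\int_0^1\beta^2\Big(2M_p|h'|-\frac{M_p^2}{4\pi r^2}\Big)\dd r+J(f).
\]
For $G_2(v)$, whose rearrangement is $G_2(h)$, the P\'olya--Szeg\H{o} inequality gives
\[
\int|\nabla G_2(v)|^2\dd x\geq\int_0^1(1-\beta^2)\,4\pi r^2|h'|^2\dd r\geq\int_0^1(1-\beta^2)\Big(2M_p|h'|-\frac{M_p^2}{4\pi r^2}\Big)\dd r.
\]
We add the two estimates and use $\int_0^1M_p|h'|\dd r=\int_{B_1}ph\dd x$.
\end{proof}

\section{Global stability of the ball}\label{sec:stability}

The weight in $J$ vanishes at the outermost layer. This loss is affordable because the charge density is the \emph{square} of the state, so that the outer layers carry little charge. The following proposition makes this quantitative.

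\begin{proposition}\label{prop:main}
Let $0\leq q\leq3/2$. Every state $v$ on an admissible set $\Om$ satisfies $\Lo(v)\leq0.66\,\delta_q(v)$. Consequently,
\begin{equation}\label{eq:main}
(1-0.66\,q)\,\delta_q(v)\leq\E(v,\Om)-\E(B_1)\leq C\delta_q(v).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:comparison}, only the bound on $\Lo$ needs proof. We may assume that $v\geq0$. We drop the index $q$ from $u_q$, $V_q$ and $W_q$, put $h\defeq v^*$, and take $R$ from \eqref{eq:R}.

\smallskip
\noindent\emph{Step 1: the truncation and the profile.}
Write $h=\alpha u+\eta$ as in \eqref{eq:decomposition}. The Cauchy--Schwarz inequality and Lemma~\ref{lem:ball}(iii) give $\alpha\leq1.006$. Set
\[
\bar u\defeq1.006\,u,\qquad k\defeq\min\big\{h,\tfrac87\bar u\big\},\qquad a\defeq1.006\sqrt{\pi/2},\qquad L\defeq\frac{36a}{7\pi}.
\]
Then $k$ is a profile, and Lemma~\ref{lem:ball}(ii) shows that
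\begin{equation}\label{eq:k}
k\leq\tfrac87a,\qquad k(r)\leq L(1-r),\qquad (h-a)_+\leq(h-\bar u)_+\leq\eta_+.
\end{equation}
Let $m\defeq a/\sqrt3$, and define $F$ on $[0,\infty)$ by $F(0)=0$ and $F'(x)=2\max\{x,m\}$. Thus $F$ is convex, and $F(x)=x^2+a^2/3$ for $x\geq m$. We have
\[
F(x)\leq\tfrac43a\big(x+(x-a)_+\big)\qquad\text{for }0\leq x\leq\tfrac53a.
\]
Indeed, equality holds at $x=0$, $x=a$ and $x=\frac53a$, and the right-hand side is affine between these points. We now define
\[
f\defeq\frac{3\cdot8.76}{4a}\,F(k),\qquad g\defeq h+\eta_+.
\]
Then $f$ is a profile, and $f\leq8.76\,(h+(h-a)_+)\leq Wg$ by \eqref{eq:k} and Lemma~\ref{lem:ball}(i). We apply Lemma~\ref{lem:kinetic} with $p=Wg$. For this choice $\int_0^1M_p^2/(4\pi r^2)\dd r=\norm{\nabla Sg}_2^2=\langle g,Sg\rangle_W$, and so
\begin{equation}\label{eq:QJ}
\delta_q(v)\geq Q+J(f),\qquad Q\defeq2\langle g,h\rangle_W-\langle g,Sg\rangle_W-\norm{h}_W^2.
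\end{equation}

\smallskip
\noindent\emph{Step 2: the radial term.}
Write $g=\alpha u+\gamma$ with $\gamma\defeq2\eta_+-\eta_-$. Since $Su=u$, the terms containing $\alpha$ cancel in $Q$, and
\[
Q=2\langle\gamma,\eta\rangle_W-\norm{\eta}_W^2-\langle\gamma,S\gamma\rangle_W=3\norm{\eta_+}_W^2+\norm{\eta_-}_W^2-\langle\gamma,S\gamma\rangle_W.
\]
The orthogonality of $\eta$ and $u$ gives $\langle\gamma,u\rangle_W=\langle\eta_-,u\rangle_W$. Hence, by \eqref{eq:gap},
\[
\langle\gamma,S\gamma\rangle_W\leq\theta\norm{\gamma}_W^2+(1-\theta)\frac{\langle\eta_-,u\rangle_W^2}{\norm{u}_W^2}\leq4\theta\norm{\eta_+}_W^2+\norm{\eta_-}_W^2.
\]
It follows that
\begin{equation}\label{eq:Q}
Q\geq(3-4\theta)\norm{\eta_+}_W^2=1.86\,\norm{\eta_+}_W^2.
\end{equation}

\smallskip
\noindent\emph{Step 3: the layers.}
For $s\leq t$, the definition of $F$ and \eqref{eq:k} give
\[
(1-t)F'(k(s))F'(k(t))\geq2k(s)\cdot2m(1-t)\geq\frac mL\cdot2k(s)\cdot2k(t).
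\]
We multiply by $\Gamma(s,t)|k'(s)||k'(t)|\geq0$, integrate, and use \eqref{eq:layers} for the profile $k^2$. With $\Lambda\defeq\D(k^2)-\D(k^2\circ R)\geq0$, the result is
\begin{equation}\label{eq:J}
J(f)\geq\frac1{2\pi}\Big(\frac{3\cdot8.76}{4a}\Big)^2\frac mL\,\Lambda=\frac{7\cdot8.76^2}{128\sqrt3\,a^2}\,\Lambda\geq1.52\,\Lambda.
\end{equation}
In the last step we used $a^2<1.59$.

\smallskip
\noindent\emph{Step 4: conclusion.}
Since $v\geq k\circ R$, we have $\D(v^2)\geq\D(k^2)-\Lambda$. Since $\D(k^2-u^2)\geq0$, we also have $\D(k^2)\geq\int Vk^2\dd x-\D(u^2)$. Therefore
\[
\Lo(v)\leq\int V(h^2-k^2)\dd x+\Lambda.
\]
For $\lambda>1$, the inequality $(\lambda^2-1)(h^2-\lambda^2\bar u^2)\leq\lambda^2(h-\bar u)^2$ is a rewriting of $(h-\lambda^2\bar u)^2\geq0$. We use it with $\lambda=8/7$ on the set where $h>k$, and obtain $h^2-k^2\leq\frac{64}{15}\eta_+^2$ from \eqref{eq:k}. By Lemma~\ref{lem:ball}(i),
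\[
\Lo(v)\leq\frac{64}{15}\cdot\frac{2.44}{8.76}\,\norm{\eta_+}_W^2+\Lambda\leq1.19\,\norm{\eta_+}_W^2+\Lambda.
\]
On the other hand, \eqref{eq:QJ}--\eqref{eq:J} give $\delta_q(v)\geq1.86\,\norm{\eta_+}_W^2+1.52\,\Lambda$. Since $0.66\cdot1.86>1.19$ and $0.66\cdot1.52>1$, the proof is complete.
\end{proof}

It remains to compare $\delta_q$ with $\delta_0(v)=\norm{\nabla v}_2^2-\pi^2\norm{v}_2^2$. We do this by changing the values of a state while keeping its level sets.

\begin{lemma}\label{lem:transfer}
Let $q,q'\in[0,3/2]$. There is an odd function $G\in C^1(\R)$ with $G(u_q)=u_{q'}$ and $C^{-1}\leq G'\leq C$ such that, for every state $v$ on an admissible set, the state $\tilde v\defeq G(v)/\norm{G(v)}_2$ satisfies
\[
\delta_{q'}(\tilde v)+\norm{\tilde v-G(v)}_2^2\leq C\delta_q(v).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:ball-state} we have $u_q'(r)=-r\,a_q(r)$, where $a_q(r)\defeq\int_0^1t^2(W_qu_q)(rt)\dd t$. Lemma~\ref{lem:ball} gives $C^{-1}\leq a_q\leq C$. Together with \eqref{eq:newton}, it also gives $|u_q'|+|W_q'|\leq Cr$, and hence $|a_q'|\leq Cr$. Define $G$ on $[0,u_q(0)]$ by $G(u_q(r))=u_{q'}(r)$. Then $G'(u_q)=a_{q'}/a_q$ and $G''(u_q)=(a_{q'}/a_q)'/u_q'$, so $C^{-1}\leq G'\leq C$ and $|G''|\leq C$. We continue $G$ affinely beyond $u_q(0)$, with the same slope, and then extend it as an odd function. Its derivative is Lipschitz on $\R$.

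Put $h\defeq v^*$, so that $G(v)^*=G(h)$. Let $\tilde G$ be the primitive of $(\norm{G'}_\infty^2-G'^2)^{1/2}$ vanishing at zero. The P\'olya--Szeg\H{o} inequality for $\tilde G(|v|)$ and \eqref{eq:radial-control} give
\[
\norm{\nabla G(v)}_2^2-\norm{\nabla G(h)}_2^2\leq\norm{G'}_\infty^2\big(\norm{\nabla v}_2^2-\norm{\nabla h}_2^2\big)\leq C\delta_q(v).
\]
Next, $w\defeq G(h)-u_{q'}=G(h)-G(u_q)$ has gradient $G'(h)\nabla(h-u_q)+(G'(h)-G'(u_q))\nabla u_q$. Hence $\norm{w}_{H^1}^2\leq C\norm{h-u_q}_{H^1}^2\leq C\delta_q(v)$. By the equation for $u_{q'}$,
\[
\delta_{q'}(G(h))=\norm{\nabla w}_2^2-\int W_{q'}w^2\dd x\leq C\delta_q(v).
\]
Adding the last two displays, we get $\delta_{q'}(G(v))\leq C\delta_q(v)$. Finally, $\norm{G(v)}_2\geq C^{-1}$, and
\[
\norm{\tilde v-G(v)}_2=\big|1-\norm{G(h)}_2\big|\leq\norm{w}_2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
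Note that $1-0.66\,q\geq1/100$. Let $v$ be a state on $\Om$, and take $G$ and $\tilde v$ from Lemma~\ref{lem:transfer} with $q'=0$. By \eqref{eq:main},
\begin{equation}\label{eq:reduction}
\norm{\nabla\tilde v}_2^2-\pi^2+\norm{\tilde v-G(v)}_2^2\leq C\big(\E(v,\Om)-\E(B_1)\big).
\end{equation}
Since $\norm{\nabla\tilde v}_2^2\geq\lambda_1(\Om)$, the lower bound in \eqref{eq:two-sided} follows. For the upper bound we exchange the roles of the two charges. Every state $v$ on $\Om$ then produces a state $\tilde v$ on $\Om$ with $\delta_q(\tilde v)\leq C(\norm{\nabla v}_2^2-\pi^2)$. We apply the upper bound in \eqref{eq:main} to $\tilde v$ and minimize over $v$.

We turn to \eqref{eq:joint}. By \cite[Theorem 1.1]{AKN}, every bounded open set $\Om$ of volume $|B_1|$, with nonnegative normalized first eigenfunction $\psi_\Om$, satisfies
\[
\inf_{y\in\R^3}\Big(|\Om\triangle B_1(y)|^2+\norm{\psi_\Om-\psi(\cdot-y)}_2^2\Big)\leq C\big(\lambda_1(\Om)-\pi^2\big).
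\]
We deduce that every state $w$ on an admissible set $\Om$ satisfies
\begin{equation}\label{eq:FK}
\inf_{y\in\R^3,\ \sigma=\pm1}\Big(|\Om\triangle B_1(y)|^2+\norm{w-\sigma\psi(\cdot-y)}_2^2\Big)\leq C\big(\norm{\nabla w}_2^2-\pi^2\big).
\end{equation}
Suppose first that $\Om$ is open and bounded. The left-hand side is bounded, so we may assume that $\norm{\nabla w}_2^2\leq\pi^2+1$. The Krahn--Szeg\H{o} inequality $\lambda_2(\Om)\geq2^{2/3}\pi^2$ (see \cite[Chapter 4]{Hen}) then gives $\lambda_2(\Om)-\lambda_1(\Om)\geq4$. Hence $\min_\sigma\norm{w-\sigma\psi_\Om}_2^2\leq\frac12(\norm{\nabla w}_2^2-\lambda_1(\Om))$, and \eqref{eq:FK} follows.

For a general admissible set, choose open sets $O_n\supset\Om$ with $|O_n\setminus\Om|\to0$, and normalized functions $w_n\in C_c^\infty(O_n)$ converging to $w$ in $H^1$. Intersect $O_n$ with a sufficiently large ball, and restore the volume by a dilation whose factor tends to one. Inequality \eqref{eq:FK} for the resulting sets and states passes to the limit.

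Since $G$ is odd, $G(u_q)=\psi$ and $G'\geq C^{-1}$, we have
\[
\norm{v-\sigma u_q(\cdot-y)}_2\leq C\norm{G(v)-\sigma\psi(\cdot-y)}_2\leq C\norm{\tilde v-\sigma\psi(\cdot-y)}_2+C\norm{\tilde v-G(v)}_2.
\]
Combining this with \eqref{eq:FK} for $w=\tilde v$ and with \eqref{eq:reduction} proves \eqref{eq:joint}.
\end{proof}

\section{Minimality of the ball}\label{sec:global}

\begin{proof}[Proof of Theorem~\ref{thm:global} for $q\leq3/2$]
Since $\delta_q\geq0$, the lower bound in \eqref{eq:main} shows that $\E(\Om)\geq\E(B_1)$ for every admissible set. By \eqref{eq:two-sided}, equality holds if and only if $\lambda_1(\Om)=\pi^2$. By the equality case of the Faber--Krahn inequality, this happens exactly when $\Om$ agrees with a unit ball outside a set of capacity zero. For quasi-open sets the last statement is the case $q=0$ of \cite[Theorem 1.1]{T}.
\end{proof}

\begin{remark}[Other volumes and other models]\label{rem:scaling}
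A change of variables gives $\E(\rho\Om)=\rho^{-2}\mathcal E_{q\rho}(\Om)$. Thus the ball of radius $\rho$ is the unique minimizer for its volume when $q\rho\leq3/2$, and Theorem~\ref{thm:stability} rescales accordingly. We have not tried to optimize the constant $3/2$. Our argument does not cover the Hartree--Ohta--Kawasaki energy studied in \cite[Section 6]{T} and \cite{MMRR}. There the charge density is the state itself, and Step 3 of the proof of Proposition~\ref{prop:main} fails near $t=1$.
\end{remark}

\section{Large charges}\label{sec:large}

As in \cite{MMR,MMRN}, the competitors are unions of distant balls. To obtain a numerical range we also need a lower bound for $\E(B_1)$.

\begin{proof}[Proof of Theorem~\ref{thm:global} for $q\geq25$]
Set $d\defeq\D(\psi^2)-\frac12$, so that $0.393<d<0.3931$ by \eqref{eq:values}. Take $n$ equal balls of total volume $|B_1|$, place on each a rescaled copy of $\psi$ of mass $1/n$, and let their mutual distances tend to infinity. This gives
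\begin{equation}\label{eq:n-balls}
e_q\leq n^{2/3}\pi^2+n^{-2/3}\big(\tfrac12+d\big)q.
\end{equation}

Write $u_q=\omega\psi$ and $X^2\defeq\int|\nabla\omega|^2\psi^2\dd x=\norm{\nabla u_q}_2^2-\pi^2$. On the unit sphere $\mathbb S^3$, with its normalized measure, the sharp logarithmic Sobolev inequality and the transport inequality that it implies give
\[
\Big|\int\phi\,(\omega^2-1)\Big|\leq\frac23\operatorname{Lip}(\phi)\Big(\int|\nabla\omega|^2\Big)^{1/2}\qquad\text{whenever }\int\omega^2=1;
\]
see \cite[Sections 5.7 and 9.6]{BGL}. Under the measure $\psi^2\dd x$, the variable $\pi r$ has the distribution of the polar angle on $\mathbb S^3$. Moreover $|V_0'|\leq2$, because $\sin x\geq x-x^2/\pi$ for $x\geq0$. It follows that
\[
\int(V_0-1)u_q^2\dd x\geq\int(V_0-1)\psi^2\dd x-\frac{4X}{3\pi^2}=2d-\frac{4X}{3\pi^2}.
\]
For $t\geq0$ we insert the bound $M_{u_q^2}^2\geq2tM_{u_q^2}M_{\psi^2}-t^2M_{\psi^2}^2$ in \eqref{eq:newton} on $(0,1)$, and find
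\[
\D(u_q^2)\geq\frac12+t\int(V_0-1)u_q^2\dd x-t^2d.
\]
Therefore
\[
\E(B_1)\geq\pi^2+\frac q2+q(2t-t^2)d+X^2-\frac{4qtX}{3\pi^2}\geq\pi^2+\frac q2+q(2t-t^2)d-\frac{4q^2t^2}{9\pi^4}.
\]
Optimizing in $t$ yields
\[
\E(B_1)\geq\pi^2+\frac q2+\frac{qd^2}{d+4q/(9\pi^4)}\geq\ell(q)\defeq\pi^2+\frac q2+\frac{0.393\,q}{1+0.0117\,q}.
\]
The function $\ell$ is concave, with $\ell(25)>29.9$ and $\ell(100)>77$. Hence on $[25,100]$ it lies strictly above $15.67+0.563\,q$, which bounds $e_q$ by \eqref{eq:n-balls} with $n=2$. For $q\geq100$ we take $n=5$ and obtain $e_q\leq28.86+0.306\,q<\pi^2+q/2\leq\E(B_1)$.
\end{proof}

\end{document}
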